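\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\rs}{\mathbin{\upharpoonright}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfu}{\mathfrak u}
\newcommand{\mfi}{\mathfrak i}
\newcommand{\mfc}{\mathfrak c}

\begin{document}

\title[Coanalytic Witnesses with Large Continuum]{Projective Well-Orders and Coanalytic Witnesses with Arbitrarily Large Continuum}
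\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every cardinal $\kappa>\aleph_1$ of uncountable cofinality we construct a cofinality preserving extension of $L$ in which $2^{\aleph_0}=\kappa$, the reals have a lightface $\Delta^1_3$ well-order, and $\mfa=\mfu=\mfi=\aleph_1$, each with a $\Pi^1_1$ witness. This answers a question of Bergfalk, Fischer and Switzer, who obtained the case $\kappa=\aleph_2$. The same model has a $\Pi^1_1$ MAD family of size $\kappa$. The forcing adds reals along a well-founded semilattice, and the witnesses are preserved by means of a Halpern--L\"auchli theorem for such semilattices.
\end{abstract}

\maketitle

\section{Introduction}

Two lines of research ask how simply the products of the axiom of choice on the reals can be defined. One goes back to Miller \cite{Mil89} and concerns maximal almost disjoint (MAD) families, maximal independent families and similar objects. The other goes back to Harrington \cite{Har77} and concerns projective well-orders of a large continuum. Bergfalk, Fischer and Switzer \cite{BFS} joined the two. Using the coding with perfect trees of Fischer and Friedman \cite{FF10}, they built a model of $\mfa=\mfu=\mfi=\aleph_1<\mfc=\aleph_2$ with coanalytic witnesses and a $\Delta^1_3$ well-order. They asked whether this is possible with $\mfc>\aleph_2$ \cite[Question 2]{BFS}.

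Further witnesses have since been added to models of $\mfc=\aleph_2$, see \cite{FSS,FM26}. Lightface $\Delta^1_3$ well-orders are also known with $\mfc=\aleph_3$ \cite{FFZ11,Hof26} and with other values below $\aleph_\omega$ \cite{FFMM}. The latter constructions add Cohen reals, which rules out a coanalytic maximal independent family of size $\aleph_1<\mfc$: such a family is contained in $L$. We answer the question for every possible value of the continuum.

\begin{maintheorem}\label{main1}
Assume $V=L$ and let $\kappa>\aleph_1$ be a cardinal of uncountable cofinality. There is a proper, $\aleph_2$-c.c.\ forcing extension in which
\begin{enumerate}
\item $2^{\aleph_0}=\kappa$ and the reals have a $\Delta^1_3$ well-order;
\item $\mfa=\mfu=\mfi=\aleph_1$, as witnessed by a $\Pi^1_1$ MAD family, a $\Pi^1_1$ base for a P-point and a $\Pi^1_1$ maximal independent family.
\end{enumerate}
\end{maintheorem}

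All pointclasses are lightface. The hypothesis on $\kappa$ is necessary by K\"onig's theorem. The complexities are optimal, since a $\Sigma^1_2$ well-order forces all reals into $L$ \cite{Man75} and none of the three witnesses can be analytic; see \cite{Mat77,Mil89,Sch22a}.

A countable support iteration cannot produce $\mfc>\aleph_2$, and the obvious alternative is a countable support product. Laver \cite{Lav84} showed that the side-by-side Sacks product preserves selective ultrafilters. However, this product destroys \emph{every} maximal independent family of the ground model (Proposition \ref{product}; this corrects the clause about products in \cite[Theorem 4.6]{BFK19}). Our forcing lies between an iteration and a product. Its coordinates form a well-founded semilattice in which every element has countably many predecessors. Finitely many coordinates are as independent as the semilattice allows, which gives the chain condition. Infinitely many coordinates are not, which allows an independent family to survive. The construction gives some more at no extra cost.

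\begin{maintheorem}\label{main2}
The extension in Main Theorem \ref{main1} can be chosen so that, in addition,
\begin{enumerate}
\item it has the Sacks property over $L$, so $\operatorname{cof}(\mathcal N)=\aleph_1$;
\item there is a $\Pi^1_1$ MAD family of size $\kappa$;
\item $\mfa_e=\mfa_p=\mfa_g=\aleph_1$, each with a $\Pi^1_1$ witness.
\end{enumerate}
\end{maintheorem}

Item (2) gives coanalytic MAD families of both sizes $\mfa<\mfc$, as asked for in the first part of a question in \cite[Section 6]{FM26}. Item (3) extends results of \cite{FSS} beyond $\aleph_2$.

Several ideas below are borrowed. Generic reals are made recognizable by confining them to mutually generic perfect sets, as in Jensen \cite{Jen70} and Kanovei--Lyubetsky \cite{KL17}. Fusion is carried out inside countable levels of $L$, as in \cite{FF10}. Our cubes are relatives of Kanovei's splitting systems for Sacks iterations along partial orders \cite{Kan99}, and of the mutually generic tuples of Schilhan \cite{Sch22b}. The passages from $\Sigma^1_2$ to $\Pi^1_1$ follow \cite{Tor13,BFK19,Sch22a}.

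Section 2 develops the building blocks of the forcing. Section 3 defines the forcing and the well-order, and reduces preservation to a combinatorial property which we call ampleness. Section 4 contains the partition theorem. Sections 5--7 treat the three witnesses, Section 8 proves the main theorems, and Section 9 lists what remains open.

\section{Frames, Cubes and Systems}

Compact sets, Borel sets and Borel functions are identified with their codes and are reinterpreted in outer models. A \emph{model} is a countable transitive model of $\mathsf{ZFC}^-$ in which every set is countable. A point $x$ of a compact metrizable space coded in a model $M$ is \emph{generic over $M$} if it lies in every dense open set coded in $M$. The reals of $M[x]$ are then the values $f(x)$ of Borel functions $f\in M$. Each such $f$ is continuous on a dense $G_\delta$ set coded in $M$. We use the Kuratowski--Ulam theorem in the following form.

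\begin{fact}\label{KU}
Let $\pi:X\to Y$ be a continuous open map coded in $M$.
\begin{enumerate}
\item If $y$ is generic over $M$, then every dense open subset of $X$ coded in $M$ is dense in the fibre $\pi^{-1}(y)$.
\item If $x$ is generic over $M$, then so is $\pi(x)$, and $x$ is generic over $M[\pi(x)]$ as a point of its fibre.
\end{enumerate}
\end{fact}

Recall also that openness and surjectivity pass to pullbacks: if $X\to Y$ has either property, then so does the projection $X'\times_YX\to X'$.

\subsection{Frames}

A \emph{frame} is a countable well-founded partial order $I$ in which any two elements with a common lower bound have a greatest one. Write $\dn i=\{j:j\le i\}$. A subset of $I$ is \emph{finitely generated} if it is a finite, possibly empty, union of sets $\dn i$. A \emph{segment} is a downward closed $J\subseteq I$ such that $J\cap\dn i$ is finitely generated for every $i$. Segments are closed under finite unions and intersections. Finitely generated sets are segments, and their subsegments are finitely generated.

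There is no infinite strictly decreasing sequence of finitely generated sets. Indeed, the natural sum of the ordinals $\omega^{\operatorname{rank}(i)}$, taken over the maximal elements $i$, would decrease along it.

\begin{definition}
A \emph{pattern} on a finitely generated frame $A$ is a finite nonempty set $V$ together with segments $J(v,w)=J(w,v)$ such that $J(v,v)=A$ and $J(u,v)\cap J(v,w)\subseteq J(u,w)$. For a space $X$ of functions with domain $A$, let
\[X^V=\{\langle x_v:v\in V\rangle: x_v\in X\text{ and }x_v\rs J(v,w)=x_w\rs J(v,w)\text{ for all }v,w\}.\]
\end{definition}

For each $i\in A$ the relation $i\in J(v,w)$ is an equivalence relation $\sim_i$ on $V$. If $X=\prod_{i\in A}X_i$, then $X^V$ is the product of the spaces $X_i^{V/\sim_i}$, so restriction to a subset of $V$ is open and onto.

\subsection{Cubes}

A \emph{scheme} consists of a nonempty finitely generated frame $A$, a map $\phi:\omega\to A$ taking each value infinitely often, and a list $\langle B_l:l<\omega\rangle$ of all segments of $A$. Put
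\[J_k=\bigcup\{B_l:l\le k,\ \phi(k)\notin B_l\},\qquad \nu(B)=\{k:B\not\subseteq J_k\}.\]
For every segment $B$ we have
\begin{equation}\label{nu}
\phi^{-1}[B]\subseteq\nu(B)\subseteq^*\phi^{-1}[B].
\end{equation}
For binary sequences $x,x'$ of the same length $\le\omega$ let $J(x,x')=A\cap\bigcap\{J_k:x(k)\ne x'(k)\}$. Thus $B\subseteq J(x,x')$ if and only if $x$ and $x'$ agree on $\nu(B)$. If $x,x'\in2^\omega$, then $J(x,x')=J(x\rs n,x'\rs n)$ for all large $n$. So $J(x,x')$ is always a segment, and every finite tuple from $2^\omega$ carries a pattern, as does each set $2^n$.

\begin{definition}
A \emph{subcube} is a continuous $\Psi:2^\omega\to2^\omega$ with $J(\Psi(x),\Psi(x'))=J(x,x')$ for all $x,x'$.
\end{definition}

A composition of subcubes is a subcube. Identify $2^\omega$ with $X=\prod_{i\in A}X_i$, where $X_i=2^{\phi^{-1}(i)}$. Let $Y_n$ be the set of all tuples $\langle x_\sigma:\sigma\in2^n\rangle$ from $2^\omega$ with $J(x_\sigma,x_\tau)\supseteq J(\sigma,\tau)$ for all $\sigma,\tau$. By \eqref{nu}, $Y_n$ is a clopen subset of the space $X^V$ for the pattern $V=2^n$.

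An \emph{$n$-box} is a family $\langle U_\sigma:\sigma\in2^n\rangle$ of clopen sets whose product meets $Y_n$. It is \emph{fine} if each $U_\sigma$ has diameter at most $2^{-n}$, and $U_\sigma,U_\tau$ have disjoint projections to $X_{\phi(k)}$ whenever $k\le n$ and $\phi(k)\notin J(\sigma,\tau)$.

\begin{lemma}\label{fusion}
\begin{enumerate}
\item If $\langle U_\sigma\rangle$ is an $n$-box, then $\langle U_{\sigma\rs n}:\sigma\in2^{n+1}\rangle$ is an $(n+1)$-box.
\item Every $n$-box can be shrunk to a fine one.
\item Given fine $n$-boxes for all $n$, with $U_\tau\subseteq U_\sigma$ for $\sigma\subseteq\tau$, the map defined by $\Psi(x)\in\bigcap_nU_{x\rs n}$ is a subcube.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), repeat each entry of a tuple twice. For (2), note that $Y_n$ is open in $X^V$, where the $i$th coordinates of $x_\sigma$ and $x_\tau$ vary independently if $i\notin J(\sigma,\tau)$.

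For (3), choose a point of $Y_n$ in each box. Its entries at $x\rs n$ and $x'\rs n$ agree on $\nu(J(x,x'))$, and they converge to $\Psi(x)$ and $\Psi(x')$. Hence $J(\Psi(x),\Psi(x'))\supseteq J(x,x')$. If $i\notin J(x,x')$, then fineness makes $\Psi(x)$ and $\Psi(x')$ differ on $\phi^{-1}(i)\subseteq\nu(\dn i)$.
\end{proof}

We call this construction \emph{fusion}. At step $n$ we are handed an $n$-box. We may choose any point of $Y_n$ in it, and replace the box by arbitrarily small neighborhoods of the entries of that point. Since the projections $Y_n\to2^\omega$ are open, we obtain the following.

\begin{corollary}\label{easy}
\begin{enumerate}
\item Every nonmeager Borel subset of $2^\omega$ contains the range of a subcube.
\item If $f:2^\omega\to\omega^\omega$ is continuous and $m_n<\omega$ for $n<\omega$, then there is a subcube $\Psi$ such that $f(\Psi(x))\rs m_n$ depends only on $x\rs n$, for every $n$.
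\end{enumerate}
\end{corollary}

\begin{definition}
Assume $V=L$. A family $\cC$ of Borel subsets of $\omega^\omega$ is \emph{ample} if it is given by a set of codes which is $\Sigma_1$ over $L_{\omega_1}$ without parameters, and for every scheme and every continuous $f:2^\omega\to\omega^\omega$ there are a subcube $\Psi$ and $C\in\cC$ with $\ran(f\circ\Psi)\subseteq C$. An extension of $L$ is \emph{covered by $\cC$} if it has the same $\omega_1$ and each of its elements of $\omega^\omega$ lies in a member of $\cC$.
\end{definition}

If $\cC$ and $\cC'$ are ample, then so is $\{C\cap C':C\in\cC,\ C'\in\cC'\}$.

\subsection{Systems}

Let $\Omega$ be an infinite countable ordinal. If $z$ is a function into $2^\Omega$, write $\zeta_i(z)=z(i)\rs\omega$. For a sequence $s$ of points of its domain, write $\zeta_s(z)=\langle\zeta_{s(n)}(z):n<\omega\rangle$.

\begin{definition}
A \emph{system} of width $\Omega$ on a nonempty frame $I$ is a family of nonempty compact sets $S_i\subseteq(2^\Omega)^{\dn i}$, $i\in I$, with the following properties. For a segment $J$ put
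\[S_J=\{z\in(2^\Omega)^J:z\rs\dn j\in S_j\text{ for all }j\in J\}.\]
Then for all $i\in I$ and all segments $J\subsetneq\dn i$:
\begin{itemize}
\item[(S1)] restriction is an open map of $S_i$ onto $S_J$;
\item[(S2)] $\zeta_i$ is \emph{nowhere constant} on the fibres of this map, that is, it is not constant on any nonempty relatively open subset of a fibre.
\end{itemize}
We write $S$ both for the system and for the space $S_I$.
\end{definition}

Note that $S_{\dn i}=S_i$, and that $S_{J\cup J'}$ is the fibre product of $S_J$ and $S_{J'}$ over $S_{J\cap J'}$.

\begin{lemma}\label{restr}
\begin{enumerate}
\item For segments $J\subseteq J'$, restriction $S_{J'}\to S_J$ is open and onto. If $i\in J'\setminus J$, then $\zeta_i$ is nowhere constant on its fibres.
\item If $V$ is a pattern on a finitely generated $A\subseteq I$ and $\emptyset\ne V'\subseteq V$, then restriction $S_A^V\to S_A^{V'}$ is open and onto.
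\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $S_{J\cup\dn i}\to S_J$ is a pullback of $S_i\to S_{J\cap\dn i}$. So it is open and onto, and it has the same fibres. Adding one set $\dn i$ at a time, we write $S_{J'}$ as the inverse limit of a sequence of open surjections beginning with $S_J$. This gives the first assertion. For the second, factor through the open map $S_{J'}\to S_{J\cup\dn i}$.

(2) We may assume $V=V'\cup\{v\}$. Let $D=\bigcup_{w\in V'}J(v,w)$. For a point of $S_A^{V'}$, the functions $z_w\rs J(v,w)$ cohere and form a point of $S_D$. Our map is the corresponding pullback of $S_A\to S_D$.
\end{proof}

Let $S$ and $S'$ be systems of widths $\Omega\le\Omega'$ on $I$ and $I'$, where $I$ is a downward closed suborder of $I'$. We write $\rho$ for any map which truncates a point to a smaller frame and width. We say that $S'$ \emph{extends} $S$ if $\rho[S']=S$ and the following \emph{lifting property} holds. Whenever $i\in I$, $J\subsetneq\dn i$ is a segment, $z\in S_i$, $u\in S'_J$ and $\rho(u)=z\rs J$, there is $z'\in S'_i$ with $\rho(z')=z$ and $z'\rs J=u$. This relation is transitive. If $Z\subseteq S$ and $Z'\subseteq S'$ are dense $G_\delta$ sets and moreover $\rho[Z']\subseteq Z$, we say that $(S',Z')$ extends $(S,Z)$.

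\begin{lemma}\label{limit}
Suppose $(S^{n+1},Z^{n+1})$ extends $(S^n,Z^n)$ for all $n$. Let $S$ be the inverse limit of the $S^n$, on the union of their frames, with truncation maps $\rho_n$. Let $Z=\bigcap_n\rho_n^{-1}[Z^n]$. Then $S$ is a system, $Z$ is a dense $G_\delta$ set, and $(S,Z)$ extends each $(S^n,Z^n)$.
\end{lemma}

\begin{proof}
The maps $\rho_n$ are onto. The lifting property between $S^n$ and $S$ follows by lifting one step at a time. Fix $i$, $J\subsetneq\dn i$ and $u\in S_J$. By lifting, for all large $n$ the map $\rho_n$ sends the fibre of $S_i$ over $u$ onto the fibre of $S^n_i$ over $\rho_n(u)$. The sets $\rho_n^{-1}[U]$ with $U\subseteq S_i^n$ open form a base of $S_i$, so (S1) and (S2) follow. Finally, if $m\ge n$, every nonempty open $U\subseteq S^m$ meets $Z^m$. Hence $\rho_n^{-1}[Z^n]$ is dense for each $n$, and so is $Z$.
\end{proof}

\subsection{Adding a Generic Cube}

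Fix a model $M$, a system $S\in M$ on $I$, and a scheme on a finitely generated $A\subseteq I$. A continuous $\Phi:2^\omega\to S_A$ is a \emph{generic cube} over $M$ if, for every finite tuple $\langle x_v:v\in V\rangle$ from $2^\omega$ with its induced pattern, $\langle\Phi(x_v):v\in V\rangle$ belongs to $S_A^V$ and is generic there over $M$. If $\Psi$ is a subcube, then $\Phi\circ\Psi$ is again a generic cube.

\begin{lemma}\label{exists}
Every nonempty open subset of $S_A$ contains the range of a generic cube.
\end{lemma}

\begin{proof}
List all pairs $(V,O)$ in $M$ where $V$ is a pattern and $O\subseteq S_A^V$ is dense open. Run a fusion in $S_A$, with the space $S_A^{2^n}$ of the pattern $2^n$ in place of $Y_n$. At step $n$ choose a point such that, for the first $n$ pairs $(V,O)$, all of its subtuples of pattern $V$ lie in $O$. This is possible by Lemma \ref{restr}(2). Choose neighborhoods of diameter at most $2^{-n}$ so small that the same holds for all points of $S_A^{2^n}$ in the box. A finite tuple from $2^\omega$ has the same pattern as its restriction to any large $n$, so the limit map is as required.
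\end{proof}

Fix a generic cube $\Phi$ and let $K=\ran\Phi$. For $i\in A$ and a segment $D\subseteq A$ let
\[K_i=\{z\rs\dn i:z\in K\},\qquad K_D=\{u\in S_D:u\rs\dn j\in K_j\text{ for all }j\in D\}.\]
In general $K_D$ is larger than the projection of $K$.

\begin{lemma}\label{cube}
Let $i\in A$, and let $C\subseteq D\subseteq A$ be segments.
\begin{enumerate}
\item $i\in J(x,x')\iff\Phi(x)\rs\dn i=\Phi(x')\rs\dn i\iff\zeta_i(\Phi(x))=\zeta_i(\Phi(x'))$.
\item The map $x\mapsto\Phi(x)\rs D$ from $2^\omega$ to $K_D$ is open, and so is restriction $K_D\to K_C$.
\item Every $u\in K_D$ is generic over $M$ in $S_D$. If $w\in K$ and $\zeta_i(w)\in M[u]$, then $i\in D$ and $w(i)=u(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The forward implications are clear. By Fact \ref{KU}, $\Phi(x')$ is generic over $M[\Phi(x)]$ in a fibre of $S_A\to S_{J(x,x')}$. If $i\notin J(x,x')$, then $\zeta_i$ is nowhere constant on that fibre, so $\zeta_i(\Phi(x'))\notin M[\Phi(x)]$.

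(2) By (1), $\Phi$ induces a homeomorphism of $2^{\nu(\dn j)}$ onto $K_j$. Fix $x$, and fix any $n$ so large that $\nu(\dn j)\subseteq\phi^{-1}[\dn j]\cup n$ for the finitely many maximal $j\in D$. Suppose $u\in K_D$ is close enough to $\Phi(x)\rs D$. Then for each such $j$ there is $x_j\supseteq x\rs n$ with $u\rs\dn j=\Phi(x_j)\rs\dn j$. By (1) and \eqref{nu}, $x_j$ and $x_{j'}$ agree on $\phi^{-1}[\dn j\cap\dn j']$. So some $x'\supseteq x\rs n$ agrees with each $x_j$ on $\phi^{-1}[\dn j]$, and hence on $\nu(\dn j)$. Then $\Phi(x')\rs D=u$, which proves the first assertion.

Since $2^\omega$ maps continuously onto $K_j$, it follows that $K_j\to K_{C\cap\dn j}$ is open. The map $K_D\to K_C$ is a finite composition of pullbacks of maps of this form.

(3) Write $D=\bigcup_{l<k}\dn j_l$, $u=\bigcup_{l<k}\Phi(x_l)\rs\dn j_l$ and $w=\Phi(x_k)$. Let $V=\{0,\dots,k\}$ carry the pattern of $x_0,\dots,x_k$. By (1), $\dn j_l\cap\dn j_{l'}\subseteq J(l,l')$. Hence we get a pattern on $V\cup\{*\}$ by setting
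\[J(*,v)=\bigcup_{l<k}\bigl(\dn j_l\cap J(l,v)\bigr).\]
Let $E=J(*,k)\subseteq D$, and define $g:S_A^V\to S_D\times_{S_E}S_A$ by $g(\vec z)=(\bigcup_{l<k}z_l\rs\dn j_l,\ z_k)$. The composition of $g$ with the surjection $S_A^{V\cup\{*\}}\to S_A^V$ is $\vec z\mapsto(z_*\rs D,z_k)$, which is open by Lemma \ref{restr}. So $g$ is open and $(u,w)$ is generic over $M$.

Therefore $u$ is generic over $M$, and $w$ is generic over $M[u]$ in a fibre of $S_A\to S_E$. If $i\notin E$, this gives $\zeta_i(w)\notin M[u]$. If $i\in E$, then $i\in D$ and $w(i)=u(i)$.
\end{proof}

We now add one bit at each coordinate, which may certify that the point lies on $K$ there. Write a function into $2^{\Omega+1}$ as a pair $(z,e)$, where $z$ is its truncation and $e$ is the set of coordinates whose new bit is $1$. Define $S'=S[\Phi]$ on the frame $I$ by
\[S'_i=\{(z,e):z\in S_i,\ e\subseteq A\cap\dn i\text{ is downward closed},\ z\rs\dn j\in K_j\text{ for all }j\in e\}.\]
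Each $S'_J$ has the analogous description. It has a base consisting of the sets
\[[U,D,H]=\{(z,e)\in S'_J:z\in U,\ D\subseteq e,\ e\cap H=\emptyset\},\]
where $U\subseteq S_J$ is clopen, $D\subseteq A\cap J$ is finitely generated, and $H$ is finite and disjoint from $D$.

\begin{lemma}\label{add}
\begin{enumerate}
\item $S'$ is a system extending $S$.
\item $P=\{(z,e)\in S':e=A,\ z\rs A\in K\}$ is nonempty and open.
\item If $O\subseteq S$ is dense open and coded in $M$, then $\rho^{-1}[O]$ is dense in $S'$.
\item If $f:S\to(2^\omega)^\omega$ is a Borel function in $M$ and $s:\omega\to A$, then the set of $(z,e)\in S'$ with $f(z)\in\zeta_s[K]\setminus\{\zeta_s(z)\}$ is meager.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J\subsetneq\dn i$ be a segment. If $(u,e)\in S'_J$ and $z\in S_i$ extends $u$, then $(z,e)\in S'_i$. This gives the lifting property and the surjectivity in (S1). Clearly $\rho[S']=S$. Consider the restriction map
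\[\pi:\{z\in S_i:z\rs D\in K_D\}\longrightarrow\{u\in S_J:u\rs(D\cap J)\in K_{D\cap J}\}.\]
It is open, being a pullback of $S_i\to S_{J\cup D}$ followed by a pullback of $K_D\to K_{D\cap J}$. The image in $S'_J$ of $[U,D,H]\subseteq S'_i$ consists of those $(u,e)$ with $D\cap J\subseteq e$, $e\cap H=\emptyset$ and $u\in\pi[U]$. Indeed, if $z\in U$ and $\pi(z)=u$, then $(z,e\cup D)$ is a preimage. So the image is open, and (S1) holds.

For (S2), let $(z,e)\in[U,D,H]\subseteq S'_i$. It suffices to find $z'\in U$ with $z'\rs J=z\rs J$, $z'\rs D\in K_D$ and $\zeta_i(z')\ne\zeta_i(z)$, for then $(z',(e\cap J)\cup D)$ lies in the same basic set and the same fibre. If $i\notin D$, apply (S2) for $S$ to $J\cup D$. If $i\in D$, then $z=\Phi(x)\rs\dn i$ for some $x$. Change $x$ at one large $k\in\phi^{-1}(i)\setminus\nu(J)$ and use Lemma \ref{cube}(1).

(2) The condition $e=A$ is clopen, and $K$ is open in $K_A$ by Lemma \ref{cube}(2).

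(3) Let $(z,e)\in[U,D,H]$ and $u=z\rs D$. By Lemma \ref{cube}(3) and Fact \ref{KU}, some $z'\in U\cap O$ extends $u$. Then $(z',D)\in[U,D,H]$.

(4) Let $f$ be continuous on a dense $G_\delta$ set $Z\in M$. By (3), $\rho^{-1}[Z]$ is a dense $G_\delta$ set. Inside it, the set in question is the intersection of a closed set and an open set. If it is not meager, it therefore contains $[U,D,H]\cap\rho^{-1}[Z]$ for some nonempty $[U,D,H]$.

Choose $u\in K_D$ as in (3). By Fact \ref{KU} and the Baire category theorem in $M[u]$, there is $z'\in U\cap Z\cap M[u]$ extending $u$. Since $(z',D)\in[U,D,H]$, we have $f(z')=\zeta_s(w)\ne\zeta_s(z')$ for some $w\in K$. But $f(z')\in M[u]$, so Lemma \ref{cube}(3) gives $s(n)\in D$ and $w(s(n))=u(s(n))$ for all $n$. Hence $\zeta_s(w)=\zeta_s(z')$, a contradiction.
\end{proof}

\section{A Forcing to Add a $\Delta^1_3$ Well-Order}

In this section we work in $L$. Fix an ample family $\cC$ and a cardinal $\kappa>\aleph_1$ of uncountable cofinality. Our goal is the following.

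\begin{theorem}\label{forcing}
There is a proper, $\aleph_2$-c.c.\ forcing $\PP$ whose generic extensions are covered by $\cC$, satisfy $2^{\aleph_0}=\kappa$, and have a $\Delta^1_3$ well-order of the reals.
\end{theorem}

\subsection{The Coding Sets}

A \emph{labelled system} is a pair $(S,\Lambda)$, where $S$ is a system on $I$ and $\Lambda$ is a countable set of sequences $s:\omega\to I$, each with range contained in a finitely generated set.

\begin{proposition}\label{stage}
Let $M$ be a model. There are a $\sigma$-compact set $F\subseteq(2^\omega)^\omega$, a countable $\cC_0\subseteq\cC$ and a countable set $\mathcal G$ of Borel functions with the following property. For each labelled system $(S,\Lambda)\in M$ there are an extension $S^+$ of $S$ on the same frame $I$ and a dense $G_\delta$ set $Z^+\subseteq S^+$ such that, for all $z\in\rho[Z^+]$:
\begin{enumerate}
\item[(a)] $z$ is generic over $M$;
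\item[(b)] $F\cap M[z]=\{\zeta_s(z):s\in\Lambda\}$;
\item[(c)] if $i\in I$ and $y\in\omega^\omega\cap M[z\rs\dn i]$, then $y\in\bigcup\cC_0$ and $y=g(\zeta_i(z))$ for some $g\in\mathcal G$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first treat a single labelled system $(T,\Lambda)$ in a model $M^0$. We build systems $T=T^0,T^1,\dots$ on the same frame and increasing models $M^n\ni T^n$. A \emph{task} is a tuple $(m,U,A,f)$, where $U\subseteq T^m$ is nonempty and clopen, $A$ is nonempty and finitely generated, and $f:T_A\to\omega^\omega$ is a Borel function in $M^0$. By bookkeeping, each task is handled at some step $n\ge m$.

To handle it, choose a finitely generated $A_n\supseteq A$ on which membership in $U$ depends, and a scheme on $A_n$. By Lemma \ref{exists}, choose a generic cube $\Phi_n:2^\omega\to T^n_{A_n}$ over $M^n$ whose range $K^n$ lies over $U$. The function $x\mapsto f(\rho(\Phi_n(x))\rs A)$ is continuous. After composing $\Phi_n$ with a subcube, we may assume that its range is contained in some $C_n\in\cC$. Let $T^{n+1}=T^n[\Phi_n]$, let $P_n\subseteq T^{n+1}$ be the open set from Lemma \ref{add}(2), and let $M^{n+1}$ contain $M^n$ and $\Phi_n$.

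Let $Z^n$ be the set of points of $T^n$ generic over $M^n$. By Lemma \ref{add}(3), $(T^{n+1},Z^{n+1})$ extends $(T^n,Z^n)$. Let $(T^+,Z)$ be the limit. For each pair $(A,f)$, take the union of the preimages in $T^+$ of the sets $P_n$, over all steps $n$ which handle a task $(m,U,A,f)$. This union is dense and open. Let $Z^+$ be the intersection of $Z$ with all of these unions. Put $\cC_0=\{C_n:n<\omega\}$ and
\[F=\bigcup\{\zeta_s[K^n]:n<\omega,\ s\in\Lambda,\ \ran s\subseteq A_n\}.\]

Let $z$ be the truncation to $T$ of a point of $Z^+$, and let $z^n$ be its truncation to $T^n$. Clause (a) is clear. For each $(A,f)$ there is a step $n$ handling it with $z^n\rs A_n\in K^n$. Taking $A\supseteq\ran s$, we get $\zeta_s(z)\in F$ for $s\in\Lambda$. Taking $A=\dn i$, we get $f(z\rs\dn i)\in C_n$. Since $\zeta_i$ is injective on the compact set $K^n_i$, the value $f(z\rs\dn i)$ is also a Borel function of $\zeta_i(z)$, and this function depends only on $n$. We let $\mathcal G$ consist of these functions, and (c) follows. Finally, suppose $f\in M^0$ and $f(z)\in\zeta_s[K^n]$. The meager set of Lemma \ref{add}(4) is coded in $M^{n+1}$, so $z^{n+1}$ avoids it and $f(z)=\zeta_s(z)$. This proves (b).

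Now consider all labelled systems in $M$. Pad them with zeros to a common width, and let $T$ be their sum, on the disjoint union of their frames and with the union of their labels. Apply the above with $M^0\ni M,T$. The space $T^+$ is the product of its restrictions $S^+$ to the summands. By the Kuratowski--Ulam theorem, the projection to $S^+$ of the dense $G_\delta$ set just constructed contains a dense $G_\delta$ set, which we take as $Z^+$. Clauses (a) and (c) are inherited. So is (b), because by genericity and Lemma \ref{restr}(1), no real $\zeta_j$ with $j$ in another summand belongs to $M[z]$.
\end{proof}

Replace the reals of $M[z]$ by the values of Borel functions in $M$. Apart from the $\Sigma_1$ clause $\cC_0\subseteq\cC$, the conclusion of Proposition \ref{stage} is then a $\Pi^1_1$ statement about countably many codes. (Existential quantifiers over compact sets, as in the definition of a system, are arithmetical.) So the conclusion persists in outer models, and by $\Sigma_1$ uniformization a witness can be chosen by a $\Sigma_1$ function of $M$ over $L_{\omega_1}$.

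By recursion on $\xi<\omega_1$, let $M_\xi$ be the least model of the form $L_\mu$ which contains $\xi$ and $\langle(M_\eta,d_\eta):\eta<\xi\rangle$. Let $d_\xi$ be the chosen witness for $M_\xi$; it includes the assignment $(S,\Lambda)\mapsto(S^+,Z^+)$. Let $F_\xi$ be its set $F$. The map $\xi\mapsto F_\xi$ is $\Sigma_1$ over $L_{\omega_1}$ without parameters, and $\bigcup_\xi M_\xi=L_{\omega_1}$.

\subsection{The Supports}

We need one consequence of the square principles.

\begin{fact}[see {\cite[Section 7.6]{Tod07}}]
In $L$ there is a cofinal Kurepa family on $\kappa$. This is a family $\mathcal K\subseteq[\kappa]^{\le\omega}$ such that every countable $b\subseteq\kappa$ is contained in a member of $\mathcal K$, and $\{b\cap c:c\in\mathcal K\}$ is countable.
\end{fact}

The compact open subsets of the splendid space of size $\kappa$ from \cite{JNW79} form such a family. Let $\mathcal H$ be the set of all $N\prec L_{\kappa^+}$ which contain $\kappa$ and $\mathcal K$ and are closed under countable sequences. It is closed under intersections, since $L_{\kappa^+}$ has definable Skolem functions.

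\begin{lemma}\label{traces}
For every countable $b\subseteq\kappa$, the family $\{b\cap N:N\in\mathcal H\}$ is countable and well-founded under inclusion.
\end{lemma}

\begin{proof}
Since $b\cap N\in N$, there is $c\in\mathcal K\cap N$ with $b\cap N\subseteq c\subseteq N$. So $b\cap N=b\cap c$, which gives countability.

For well-foundedness we use the device familiar from infinitary J\'onsson algebras \cite{GP76}. A decreasing sequence of traces would give $N_0\supsetneq N_1\supsetneq\cdots$ in $\mathcal H$. Pick $x_k\in N_k\setminus N_{k+1}$, and let $r$ be the $<_L$-least sequence eventually equal to $\langle x_k:k<\omega\rangle$. Each $N_k$ contains some sequence eventually equal to this one, and hence contains $r$. For large $k$ we get $x_k=r(k)\in N_{k+1}$, a contradiction.
\end{proof}

A \emph{support} is a nonempty countable family $I\subseteq[\kappa]^{\le\omega}$ which is well-founded under inclusion, closed under pairwise intersections, and closed under $b\mapsto b\cap N$ for all $N\in\mathcal H$. Ordered by inclusion, it is a frame. A \emph{label} for $I$ is a sequence $s:\omega\to I$ such that
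\[s(0)\le_Ls(1),\qquad\{s(2n):n<\omega\}=\dn s(0),\qquad\{s(2n+1):n<\omega\}=\dn s(1).\]

\subsection{The Forcing}

\begin{definition}
A condition in $\bA$ is a tuple $p=(\gamma_p,S_p,Z_p,\Lambda_p)$, where $\gamma_p<\omega_1$ is the \emph{height}, $S_p$ is a system on a support $I_p$, $Z_p\subseteq S_p$ is a dense $G_\delta$ set, and $\Lambda_p$ is a countable set of labels for $I_p$. We require that $p$ have a \emph{presentation}: a bijection from $I_p$ onto a set in $M_{\gamma_p}$ which turns $(S_p,Z_p,\Lambda_p)$ into an object coded in $M_{\gamma_p}$.

We let $q\le p$ if $\gamma_q\ge\gamma_p$, $(S_q,Z_q)$ extends $(S_p,Z_p)$, $\Lambda_q\supseteq\Lambda_p$, and
\[\zeta_s[Z_q]\subseteq F_\xi\quad\text{whenever }s\in\Lambda_p\text{ and }\gamma_p\le\xi<\gamma_q.\]
The forcing $\PP$ consists of the pairs $(p,U)$ with $p\in\bA$ and $U\subseteq S_p$ nonempty and clopen. We let $(q,U')\le(p,U)$ if $q\le p$ and $\rho[U']\subseteq U$.
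\end{definition}

Both relations are transitive. If $q\le p$, then $(q,\rho^{-1}[U])\le(p,U)$. Given a presentation of $p$, we identify $I_p$ with its copy and put $p^+=(\gamma_p+1,S_p^+,Z^+,\Lambda_p)$, using $d_{\gamma_p}$. Then $p^+$ is a condition with the same presentation, and $p^+\le p$ by Proposition \ref{stage}(a) and (b).

\begin{lemma}\label{extend}
Let $p\in\bA$ and fix a presentation of $p$.
\begin{enumerate}
\item For each countable $\gamma\ge\gamma_p$ there is $q\le p$ of height $\gamma$ with the same support, labels and presentation.
\item If $a\subseteq\kappa$ is countable and $a\supseteq\bigcup I_p$, there is $q\le p$ such that $a$ is the largest element of $I_q$.
\item If $s$ is a label for $I_p$, there is $q\le p$ with $s\in\Lambda_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Iterate the operation $p\mapsto p^+$, using Lemma \ref{limit} at limits. The first $\lambda$ steps are computed by an absolute recursion from $\langle d_\xi:\xi<\lambda\rangle$, so their limit is coded in $M_\lambda$.

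(2) Let $I=I_p$ and $I'=I\cup\{a\cap N:N\in\mathcal H\}$. For $b\in I$ we have $b\cap(a\cap N)=b\cap N\in I$. Together with Lemma \ref{traces}, this shows that $I'$ is a support in which $I$ is downward closed. Its largest element is $a$. Extend the presentation to a bijection of $I'$ onto a hereditarily countable set. By (1), we may assume that this copy of $I'$ belongs to $M_{\gamma_p}$.

Let $S=S_p$ have width $\Omega$. Keep $S_i$ for $i\in I$, and for $i\in I'\setminus I$ put $S'_i=S_{I\cap\dn i}\times(2^\Omega)^{\dn i\setminus I}$. By Lemma \ref{restr}(1) this defines a system $S'$ extending $S$, and $S'=S\times(2^\Omega)^{I'\setminus I}$. Let $q=(\gamma_p,S',\rho^{-1}[Z_p],\Lambda_p)$.

(3) Use (1) to reach a height $\gamma$ with the copy of $s$ in $M_\gamma$, and add $s$.
\end{proof}

\begin{lemma}
$\PP$ has the $\aleph_2$-c.c.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be an antichain and let $\theta$ be large and regular. Let $N^*\prec L_\theta$ have size $\aleph_1$, be closed under countable sequences, and contain $\PP$, $\mathcal X$, $\kappa$ and $\mathcal K$. Then $N=N^*\cap L_{\kappa^+}\in\mathcal H$. Suppose $(p_1,U_1)\in\mathcal X\setminus N^*$. Write $I_1$ for the support of $p_1$, and let $R=\{b\in I_1:b\subseteq N\}$. The presented copy of $(p_1,U_1)$ belongs to $N^*$, and so does the restriction of the presentation to $R$. By elementarity there is $(p_2,U_2)\in\mathcal X\cap N^*$, with support $I_2$, which is isomorphic to $(p_1,U_1)$ by a map $I_1\to I_2$ fixing $R$ pointwise.

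Every member of $I_2$ is a subset of $N$, so $I_1\cap I_2=R$. The set $R$ is a segment of $I_1$, since $R\cap\dn b=\dn(b\cap N)$. By the isomorphism it is also a segment of $I_2$. If $b_1\in I_1$ and $b_2\in I_2$, then $b_1\cap b_2=(b_1\cap N)\cap b_2$ is an element of $I_2$ below an element of $R$, so it belongs to $R$. It follows that $I_1\cup I_2$ is a support of which $I_1$ and $I_2$ are segments.

By Lemma \ref{extend}(1), extend $p_1$ to $q_1$, with the same support and presentation, of a height $\gamma$ such that the copy of $R$ belongs to $M_\gamma$. Transfer $q_1$ by the isomorphism to $q_2\le p_2$. The two systems agree at each $i\in R$, so their union is a system $S$ on $I_1\cup I_2$. By Lemma \ref{restr}(1), $S$ maps openly onto $S_{q_1}$ and onto $S_{q_2}$. Hence the intersection $Z$ of the preimages of $Z_{q_1}$ and $Z_{q_2}$ is a dense $G_\delta$ set. Two copies of the presented $q_1$ can be glued along $R$ inside $M_\gamma$. So $q=(\gamma,S,Z,\Lambda_{q_1}\cup\Lambda_{q_2})$ is a condition below $q_1$ and $q_2$.

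A point of $S_{q_1}$ over $U_1$ and its copy in $S_{q_2}$ together form a point of $S$. So the preimages of $U_1$ and $U_2$ in $S$ meet, and $(p_1,U_1)$ and $(p_2,U_2)$ are compatible. This contradiction shows that $\mathcal X\subseteq N^*$.
\end{proof}

Let $G\subseteq\PP$ be generic. Say that $p$ \emph{occurs} if $(p,S_p)\in G$. In this case $\{U:(p,U)\in G\}$ is an ultrafilter of clopen sets, and it determines a point $z_p\in S_p$. If $q\le p$ both occur, then $\rho(z_q)=z_p$. Moreover $z_p\in Z_p$. To see this, let $O\supseteq Z_p$ be open and let $(q,U)\le(p,S_p)$. Since $U$ meets $Z_q$, we can shrink $U$ so that $\rho[U]\subseteq O$.

\begin{lemma}\label{proper}
$\PP$ is proper. For every $p\in\bA$ and every name $\dot y$ for a real, there are $q\le p$ and a Borel function $f$ such that $(q,S_q)$ forces $\dot y=f(z_q)$.
\end{lemma}

\begin{proof}
Let $\theta$ be large and regular, and let $N\prec L_\theta$ be countable with $\bA,\PP,p,\dot y\in N$. Let $\delta=N\cap\omega_1$ and let $\pi:N\to L_\beta$ be the collapse. The ordinal $\delta$ is countable in $M_\delta$ but not in $L_\beta$, so $L_\beta\in M_\delta$. We can therefore choose $p=p_0\ge p_1\ge\cdots$ in $\bA\cap N$, meeting every dense open subset of $\bA$ in $N$, such that $\langle\pi(p_n):n<\omega\rangle\in M_\delta$. The heights of the $p_n$ converge to $\delta$. Let $(S,Z)$ be the limit given by Lemma \ref{limit}. Its frame is a support contained in $N$.

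For a dense open $E\subseteq\PP$ in $N$, let $O_E=\bigcup\{\rho_n^{-1}[U]:(p_n,U)\in E\}$. This set is dense in $S$. Indeed, fix a nonempty clopen $U\subseteq S_{p_m}$. The set of $r\le p_m$ such that $(r,U')\in E$ for some $U'\subseteq\rho^{-1}[U]$ belongs to $N$ and is dense open below $p_m$, so it contains some $p_n$. Put
\[q=\Bigl(\delta,\ S,\ Z\cap\bigcap_EO_E,\ \bigcup_n\Lambda_{p_n}\Bigr).\]
The map $\pi$ turns the codes of these objects into codes computed from $L_\beta$ and $\langle\pi(p_n):n<\omega\rangle$. So $\pi$ gives a presentation of $q$. Also $q\le p_n$ for all $n$, since each $\xi<\delta$ is below the height of some $p_m$.

If $q$ occurs, then $z_q\in O_E$ for each $E$, so $G$ meets $E\cap N$. Thus $(q,S)$ is $N$-generic, and it is compatible with every $(p,U)$. This proves properness. Finally, $(q,S)$ forces that $\dot y(k)=j$ if and only if $\rho_n(z_q)\in U$ for some $(p_n,U)$ forcing $\dot y(k)=j$. This defines $f$.
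\end{proof}

It follows that $\PP$ preserves cofinalities.

\subsection{The Well-Order}

Work in $L[G]$. Let $I_G$ and $\Lambda_G$ be the unions of the sets $I_p$ and $\Lambda_p$ over all $p$ which occur. For $i\in I_G$ let $r_i=\zeta_i(z_p)$, where $p$ occurs and $i\in I_p$. The set $I_G$ is well-founded and closed under intersections. By Lemma \ref{extend}, $\bigcup I_G=\kappa$, and for all $i\le_Lj$ in $I_G$ some $s\in\Lambda_G$ begins with $i,j$. By Lemma \ref{restr}(1) and density, the reals $r_i$ are distinct.

\begin{lemma}\label{read}
Let $y\in L[G]$ be a real, let $\alpha<\omega_1$, and suppose $p_0$ occurs. There is $p\le p_0$, with a presentation, such that $p^+$ occurs, $\gamma_p>\alpha$, $I_p$ has a largest element and $y\in M_{\gamma_p}[z_p]$. The conclusions of Proposition \ref{stage} hold for $M=M_{\gamma_p}$ and $z=z_p$.
\end{lemma}

\begin{proof}
We argue by density. Below any condition, use Lemma \ref{proper} to read $y$ by a Borel function $f$. Add a largest element to the support. Raise the height beyond $\alpha$, and until the current model contains the copy of $f$. Call the result $p$ and pass to $p^+$. If $p^+$ occurs, then $z_p=\rho(z_{p^+})\in\rho[Z^+]$, and the last assertion follows by absoluteness.
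\end{proof}

\begin{proof}[Proof of Theorem \ref{forcing}]
Apply Lemma \ref{read} and Proposition \ref{stage}(c) to the largest element of $I_p$. We see that $L[G]$ is covered by $\cC$, and that each real lies in $L[r_i]$ for some $i\in I_G$. Since $|I_G|=\kappa$ and the $r_i$ are distinct, $2^{\aleph_0}=\kappa$.

\begin{claim}
The set $W=\{\langle r_{s(n)}:n<\omega\rangle:s\in\Lambda_G\}$ is $\Sigma^1_3$.
\end{claim}

We show that $w\in W$ if and only if there is $\alpha<\omega_1$ such that $w\in F_\xi$ for all countable $\xi\ge\alpha$. This suffices, because the latter condition is $\Sigma_2$ over the hereditarily countable sets. Suppose $p$ occurs, $s\in\Lambda_p$ and $\xi\ge\gamma_p$. Some $q\le p$ of height above $\xi$ occurs, and $\zeta_s(z_q)\in\zeta_s[Z_q]\subseteq F_\xi$. Conversely, suppose $w\in F_\xi$ for all $\xi\ge\alpha$. Take $p$ as in Lemma \ref{read} for $w$ and $\alpha$. By Proposition \ref{stage}(b), $w=\zeta_s(z_p)$ for some $s\in\Lambda_p$.

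\begin{claim}
If a real $y$ belongs to $L[r_i]\cap L[r_j]$, then $y\in L[r_{i\cap j}]$.
\end{claim}

Choose $\alpha<\omega_1$ with $y\in L_\alpha[r_i]\cap L_\alpha[r_j]$, and take $p$ as in Lemma \ref{read} with $i,j\in I_p$. Write $M=M_{\gamma_p}$, $z=z_p$ and $k=i\cap j$. Then $y\in M[z\rs\dn i]\cap M[z\rs\dn j]$. The fibre of $S_{\dn i\cup\dn j}$ over $z\rs\dn k$ is the product of the fibres of $S_i$ and $S_j$. By Fact \ref{KU}, $z\rs\dn i$ and $z\rs\dn j$ are therefore mutually generic over $M[z\rs\dn k]$. So $y\in M[z\rs\dn k]$, and $y\in L[r_k]$ by Proposition \ref{stage}(c).

\smallskip
By the second claim, for each real $y$ there is a unique $i(y)\in I_G$ which is minimal under inclusion with $y\in L[r_{i(y)}]$. Put $x\lhd y$ if either $i(x)<_Li(y)$, or else $i(x)=i(y)=i$ and $x<_{L[r_i]}y$. This is a well-order. By the definition of a label, $x\lhd y$ holds if and only if there is $\langle w_n:n<\omega\rangle\in W$ such that
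\begin{itemize}
\item $x\in L[w_0]$, and $x\notin L[w_{2n}]$ whenever $w_{2n}\ne w_0$;
\item $y\in L[w_1]$, and $y\notin L[w_{2n+1}]$ whenever $w_{2n+1}\ne w_1$;
\item $w_0\ne w_1$ or $x<_{L[w_0]}y$.
\end{itemize}
Each clause is a conjunction of $\Sigma^1_2$ and $\Pi^1_2$ statements. So $\lhd$ is $\Sigma^1_3$ and, being total, $\Delta^1_3$.
\end{proof}

\section{A Halpern--L\"auchli Theorem for Frames}

It remains to find ample families. The main tool is the next theorem, which is a theorem of $\mathsf{ZFC}$. For a finite antichain $A$ it is a form of the Halpern--L\"auchli theorem \cite{HL66}.

\begin{theorem}\label{HL}
Let $A$ be a finitely generated frame and let $X=\prod_{i\in A}X_i$, where each $X_i$ is a nonempty space with a base of clopen sets. For every function $c:X\to2$ there are a nonempty open $O\subseteq X$ and $j<2$ with the following property. For every pattern $V$, the tuples all of whose entries have color $j$ are dense in $\{\vec x\in X^V:x_v\in O\text{ for all }v\}$.
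\end{theorem}

For the induction we consider many colorings at once, that is, functions $c:X\times T\to2$ where $T$ is any set. A \emph{test} is a triple $(V,r,\chi)$, where $V$ is a pattern, $r\subseteq X^V$ is open, and $\chi$ is a finite partial function from $V\times T$ to $2$. A tuple $\vec x\in r$ is a \emph{witness} for $c$ if $c(x_v,t)=\chi(v,t)$ for all $(v,t)\in\operatorname{dom}\chi$. We say that $c$ \emph{passes} the test if there is a witness.

Write $c'\preceq c$ if $c$ passes every test that $c'$ passes. Passing a given test is an open condition in the compact space $2^{X\times T}$, so $\{c':c'\preceq c\}$ is closed. By Zorn's lemma, below every coloring there is a \emph{minimal} one: a coloring $c$ such that all $c'\preceq c$ pass the same tests as $c$.

For $N\subseteq X$, regard $N^V$ as a subset of $X^V$. Call $N$ \emph{large} if $N^V$ is dense in $X^V$ for every pattern $V$. Dense open sets are large, since the projections $X^V\to X$ are open.

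\begin{lemma}\label{shift}
If $c$ is minimal and $N$ is large, then every test passed by $c$ has a witness in $N^V$.
\end{lemma}

\begin{proof}
Consider the directed set of triples $\lambda=(E,\mathcal L,\langle O_x:x\in E\rangle)$, where $E\subseteq X$ is finite and nonempty, $\mathcal L$ is a finite lattice of segments containing $\emptyset$ and $A$, and $O_x$ is an open neighborhood of $x$. Make $E$ a pattern by letting $J(x,x')$ be the largest member of $\mathcal L$ on which $x$ and $x'$ agree. By largeness there is $\langle\psi_\lambda(x):x\in E\rangle\in N^E$ with $\psi_\lambda(x)\in O_x$. Let $c_\lambda(x,t)=c(\psi_\lambda(x),t)$ for $x\in E$, and let $c_\lambda(x,t)=0$ otherwise. Let $c'$ be a cluster point of this net.

Suppose $\vec x$ witnesses that $c'$ passes $(V,r,\chi)$. For all sufficiently large $\lambda$, the tuple $\langle\psi_\lambda(x_v):v\in V\rangle$ lies in $r\cap N^V$. For cofinally many $\lambda$ it is a witness for $c$. In particular $c'\preceq c$. By minimality, every test passed by $c$ is passed by $c'$, and so has a witness for $c$ in $N^V$.
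\end{proof}

\begin{lemma}\label{open}
If $c$ is minimal and passes a test, then the set of witnesses has nonempty interior in $X^V$.
\end{lemma}

\begin{proof}
We use induction on $A$, for all $T$ at once. This is legitimate because the segments of $A$ are well-founded under inclusion. The case $A=\emptyset$ is trivial.

It suffices to show that each $c(\cdot,t)$ is locally constant on a dense open set. We can then apply Lemma \ref{shift} to the intersection of these sets for the finitely many $t$ in the test. So suppose that $c(\cdot,t)$ is not constant on any nonempty open subset of a nonempty clopen set $O$. Then
\[N=\{x:x\notin O\text{ or }c(x,t)=0\}\]
is dense. We show that $N$ is large. This contradicts Lemma \ref{shift}, applied to the test asking for one point of $O$ with color $1$ at $t$.

We prove that $N^V$ is dense in $X^V$ by induction on $|V|$. Since $O$ is clopen, this statement depends only on which tests $c$ passes. If all $J(v,w)$ equal $A$, it says that $N$ is dense. Otherwise there is a maximal $a\in A$ such that $\sim_a$ has at least two classes $V_1,\dots,V_k$. Let $B$ be the union of the sets $\dn a'$ for maximal $a'\ne a$ and of the sets $J(v,w)$ which omit $a$. Then $B$ is a segment, $a\notin B$, and $\sim_i$ equals $\sim_a$ for all $i\in A\setminus B$. Write $X=X_B\times X'$, where $X_B=\prod_{i\in B}X_i$, and view $V$ as a pattern on $B$ with segments $J(v,w)\cap B$. Then
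\[X^V=X_B^V\times(X')^k,\qquad X^{V_l}=X_B^{V_l}\times X'.\]

Regard $c$ as a coloring of $X_B$ with index set $X'\times T$, and choose $c'\preceq c$ which is minimal in this sense. Then $c'\preceq c$ in the original sense as well. Indeed, fixing the $X'$-coordinates of a witness turns a test for $A$ into a test for $B$. So $c'$ and $c$ pass the same tests for $A$, and we may assume $c=c'$.

Let $r_0\subseteq X_B^V$ and $W_1,\dots,W_k\subseteq X'$ be nonempty and open. We choose nonempty open sets $r_0\supseteq r_1\supseteq\dots\supseteq r_k$ and points $y_l\in W_l$. Suppose $r_{l-1}$ is given. Its projection to $X_B^{V_l}$ is open, and $N^{V_l}$ is dense since $|V_l|<|V|$. So there are $\vec u\in r_{l-1}$ and $y_l\in W_l$ with $(u_v,y_l)\in N$ for all $v\in V_l$. By the lemma for $B$, and since $O$ is clopen, the same holds for all $\vec u$ in some nonempty open $r_l\subseteq r_{l-1}$. At the end, any $\vec u\in r_k$ together with $y_1,\dots,y_k$ is a point of $N^V$ in $r_0\times W_1\times\dots\times W_k$.
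\end{proof}

\begin{proof}[Proof of Theorem \ref{HL}]
Take a minimal $c'\preceq c$. By Lemma \ref{open}, $c'$ has a constant value $j$ on some nonempty open $O$. So $c'$ passes every test asking for color $j$ on a nonempty open set of tuples from $O$, and hence so does $c$.
\end{proof}

\begin{corollary}\label{dense}
Fix a scheme and a continuous $f:2^\omega\to\mathcal P(\omega)$. Give $\omega$ a topology with a countable base of clopen sets. There are a subcube $\Psi$ and a set $H\subseteq\omega$, dense in some nonempty open set, such that either $H\subseteq f(\Psi(x))$ for all $x$, or $H\cap f(\Psi(x))=\emptyset$ for all $x$.
\end{corollary}

\begin{proof}
Add to $A$ a point $*$ incomparable with all others, and let $X_*=\omega$. Color $(x,m)\in2^\omega\times X_*$ according to whether $m\in f(x)$. Let $O\times O_*$ and $j$ be given by Theorem \ref{HL}, and list the nonempty basic open subsets of $O_*$ as $\langle O_n:n<\omega\rangle$.

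Run a fusion inside $O$. At step $n$ use the pattern $2^n$ with $*$ added to every $J(\sigma,\tau)$. Since $Y_n$ is open in the pattern space, we obtain $m_n\in O_n$ and a point of $Y_n$ in the current box such that all pairs $(x_\sigma,m_n)$ have color $j$. By continuity, shrink the box so that $(x,m_n)$ has color $j$ for all $x\in\bigcup_\sigma U_\sigma$. Let $H=\{m_n:n<\omega\}$.
\end{proof}

\section{Preservation of a Definable P-Point}

The constructions in this section and the next two share a format. We work in $L$ and let $y\in\omega^\omega$ stand for the set $\{n:y(n)\ne0\}$. We run through all pairs consisting of a scheme and a continuous $f:2^\omega\to\mathcal P(\omega)$, in the order $<_L$. At each step we find a subcube and at most one new set satisfying a $\Pi^1_1$ requirement, and we make the $<_L$-least choice. The resulting $\omega_1$-sequences are $\Sigma_1$ over $L_{\omega_1}$, so the families we build are $\Sigma^1_2$ in every extension with the same $\omega_1$.

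To lower the complexity we use $\Pi^1_1$ uniformization. If $\mathcal X\subseteq\mathcal P(\omega)$ is $\Sigma^1_2$, there is a map $Y\mapsto t_Y$ from $\mathcal X$ onto a $\Pi^1_1$ subset of $2^\omega$ such that $Y$ is the even part of $t_Y$.

\begin{theorem}\label{ppoint}
There is an ample family such that every extension of $L$ covered by it has a $\Pi^1_1$ base of size $\aleph_1$ for a P-point.
\end{theorem}

\begin{proof}
Partition $\omega$ into consecutive intervals $E_n$ with $|E_n|=n+1$. Call $Y$ \emph{wide} if $\sup_n|Y\cap E_n|=\infty$. We build a $\subseteq^*$-decreasing sequence $\langle Y_\xi:\xi<\omega_1\rangle$ of wide sets.

At step $\xi$ we are given a scheme and $f$. Take a wide $Y$ almost contained in all earlier sets. Choose $n_0<n_1<\cdots$ with $|Y\cap E_{n_k}|\ge(k+1)2^{2^k}$. By Corollary \ref{easy}(2), after passing to a subcube we may assume that $f(x)\cap E_{n_k}$ takes at most $2^k$ values. So there are sets $b_k\subseteq Y\cap E_{n_k}$ of size $k+1$, each of which is contained in or disjoint from every $f(x)$. Apply Corollary \ref{dense} to the function $x\mapsto\{k:b_k\subseteq f(x)\}$, with $\omega$ topologized as the rationals. We get a subcube $\Psi$ and an infinite set $H$. The set $Y_\xi=\bigcup_{k\in H}b_k$ is wide, and the range of $f\circ\Psi$ is contained in
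\[C_\xi=\{y:Y_\xi\subseteq y\text{ or }Y_\xi\cap y=\emptyset\}.\]
Thus $\{C_\xi:\xi<\omega_1\}$ is ample. In any extension covered by it, $\mathcal X=\{Y_\xi\setminus n:\xi<\omega_1,\ n<\omega\}$ is a $\Sigma^1_2$ base for a P-point $\mathcal U$, all of whose members are wide.

Following the idea of \cite{Sch22a}, we code $t_Y$ into each $Y\in\mathcal X$. Delete from $Y$ the intervals in which it has only one point. From the $k$th of the intervals in which it has at least two points, delete its least point or nothing, so that the number of remaining points has parity $t_Y(k)$. Call the result $Y^*$. Since $Y\setminus Y^*$ is not wide, $Y^*\in\mathcal U$. The reals $Y^*$ and $t_Y$ are uniformly computable from each other. So $\{Y^*:Y\in\mathcal X\}$ is a $\Pi^1_1$ base for $\mathcal U$ of size $\aleph_1$.
\end{proof}

\section{Preservation of Definable MAD Families}

We use T\"ornquist's theorem \cite{Tor13} that a $\Sigma^1_2$ MAD family yields a $\Pi^1_1$ one, and we need that the size does not change. To see this, for $Y=\{y_0<y_1<\cdots\}$ in the family and $j<2$, let
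\[Y^j=(Y\times\{j\})\cup\{(y_n,2):t_Y(n)=j\}.\]
The sets $Y^0$ and $Y^1$ partition $Y\times3$, and each of them computes $t_Y$. So the sets $Y^j$ form a $\Pi^1_1$ MAD family on $\omega\times3$ of the same size.

\begin{theorem}\label{mad}
There is an ample family such that every extension of $L$ covered by it has $\Pi^1_1$ MAD families of sizes $\aleph_1$ and $2^{\aleph_0}$.
\end{theorem}

\begin{proof}
It suffices to treat the two sizes separately and to obtain $\Sigma^1_2$ families.

\emph{Size $\aleph_1$.} Start with a recursive partition of $\omega$ into infinitely many infinite sets. At step $\xi$, list the sets chosen so far as $\langle A_k:k<\omega\rangle$, and let $B_n=n\cup\bigcup_{k<n}A_k$. If $\{x:f(x)\subseteq B_n\}$ is nonmeager for some $n$, take a subcube $\Psi$ with range in this set and add nothing. Otherwise take a subcube $\Psi$ whose range avoids all of these sets. By compactness there are finite sets $a_n\subseteq\omega\setminus B_n$ which meet every $f(\Psi(x))$. Add $\bigcup_na_n$, which is almost disjoint from each $A_k$.

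In both cases each $f(\Psi(x))$ is finite or has infinite intersection with a set chosen so far. Let $C_\xi$ be the Borel set of all $y$ with this property. These sets form an ample family, and our almost disjoint family is maximal in every extension covered by it.

\emph{Size $2^{\aleph_0}$.} We work on $2^{<\omega}$ instead of $\omega$ and build almost disjoint infinite antichains. A \emph{comb} is an infinite antichain $y$ which converges to some $b(y)\in2^\omega$, meaning that each initial segment of $b(y)$ is extended by almost all members of $y$. At step $\xi$, list the antichains chosen so far as $\langle A_k:k<\omega\rangle$, padding with empty sets. Let $P$ be the Borel set of all $x$ such that $f(x)$ is a comb almost disjoint from every $A_k$. If $P$ is not comeager, take a subcube $\Psi$ avoiding $P$ and add nothing. Otherwise, after passing to a subcube, we may assume that $P=2^\omega$ and that $b\circ f$ is continuous.

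In that case we run a fusion and choose nodes along the way. We maintain that no chosen node is an initial segment of $b(f(x))$ for any $x$ in a set of the current box. At step $n$, take a point $\langle x_\sigma\rangle$ of $Y_n$ in the box. One after another, choose nodes $t_\sigma\in f(x_\sigma)\setminus\bigcup_{k<n}A_k$, each incomparable with all nodes chosen before it and not an initial segment of any $b(f(x_\tau))$. All but finitely many members of $f(x_\sigma)$ satisfy these requirements. Shrink the box so that $t_\sigma\in f(x)$ for all $x\in U_\sigma$, and so that our hypothesis persists. The chosen nodes form an antichain which is almost disjoint from each $A_k$ and has infinite intersection with every $f(\Psi(x))$. Add this antichain.

Let $C_\xi$ be the set of all $y$ which are not combs or have infinite intersection with an antichain chosen so far. These sets form an ample family. In an extension covered by it, take our antichains together with all the branches $\{x\rs n:n<\omega\}$ for $x\in2^\omega$. This is a $\Sigma^1_2$ almost disjoint family of size $2^{\aleph_0}$. It is maximal because every infinite subset of $2^{<\omega}$ contains an infinite chain or a comb.
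\end{proof}

\section{Preservation of a Definable Independent Family}

A \emph{combination} of an independent family $\mathcal I$ is a finite intersection of members of $\mathcal I$ and complements of other members. If $\mathcal I$ is infinite, the combinations form a base of clopen sets for a topology on $\omega$ in which finite sets are nowhere dense.

\begin{theorem}\label{ind}
There is an ample family such that every extension of $L$ covered by it has a $\Pi^1_1$ maximal independent family of size $\aleph_1$.
\end{theorem}

\begin{proof}
Start with a recursive infinite independent family. At step $\xi$, let $\mathcal I_\xi$ be the countable family built so far. Apply Corollary \ref{dense} to its topology. We get a subcube $\Psi$ and a set $H$ which is dense in some combination $B$. The set $H'=H\cup(\omega\setminus B)$ is dense, so it has infinite intersection with every combination. Choose $Y\subseteq H'$ which splits each of these countably many intersections. Then $\mathcal I_\xi\cup\{Y\}$ is independent, and we add $Y$. The combination $B_\xi=B\cap Y$ is contained in $H$. So the range of $f\circ\Psi$ is contained in
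\[C_\xi=\{y:B_\xi\subseteq y\text{ or }B_\xi\cap y=\emptyset\}.\]
Thus $\{C_\xi:\xi<\omega_1\}$ is ample. In any extension covered by it, no set splits all combinations of the $\Sigma^1_2$ family $\mathcal I=\bigcup_\xi\mathcal I_\xi$.

As in \cite{BFK19}, for $Y\in\mathcal I$ let $Y^*=Y\cup\{t_Y\rs n:n<\omega\}$, a subset of the disjoint union of $\omega$ and $2^{<\omega}$. These sets form a $\Pi^1_1$ independent family. Any two of them have finite intersection outside $\omega$. So each combination of $\mathcal I$ almost contains a combination of the new family, which is therefore maximal.
\end{proof}

The next observation explains why we did not use a product. It also shows that Theorem \ref{HL} depends on the well-foundedness of the lattice of segments.

\begin{proposition}\label{product}
The full support product of $\omega$ copies of Sacks forcing destroys the maximality of every maximal independent family of the ground model.
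\end{proposition}

\begin{proof}
Let $\mathcal I$ be such a family and choose distinct $Y_{i,l}\in\mathcal I$ for $i,l<\omega$. Let $t(m,i)$ be the least $l$ with $m\in Y_{i,l}$, or $0$ if there is none. Let $s_i$ be the generic reals, and put
\[y=\Bigl\{m:\sum_{i<m}s_i(t(m,i))\text{ is odd}\Bigr\}.\]
Suppose a condition $\langle T_i:i<\omega\rangle$ forces that $y$ contains or is disjoint from $B\setminus n$, where $B$ is a combination. We may assume that it decides which. Choose $i$ such that no $Y_{i,l}$ appears in $B$. For every $l$ there is $m\in B$ with $m>i,n$ and $t(m,i)=l$. The condition decides the parity of the sum for this $m$. Its coordinates can be extended independently, so $T_i$ decides $s_i(l)$. This holds for all $l$, which is absurd. Hence $y$ splits every combination.
\end{proof}

\section{Applications and Models}

Two more kinds of ample family are easy to find. By Corollary \ref{easy}(2), the sets $\prod_na_n$ with $a_n\subseteq\omega$ and $|a_n|\le2^n$ form an ample family. An extension covered by it has the Sacks property over $L$, and so satisfies $\operatorname{cof}(\mathcal N)=\aleph_1$; see \cite{BJ95}. The second kind comes from Cohen indestructibility.

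\begin{fact}[\cite{FS24,FST17}]\label{cohen}
In $L$ there are a $\Pi^1_1$ maximal eventually different family of functions, a $\Pi^1_1$ maximal eventually different family of permutations and a $\Pi^1_1$ maximal cofinitary group, each of which remains maximal after adding a Cohen real.
\end{fact}

\begin{lemma}\label{cohenample}
For each family $\mathcal E$ in Fact \ref{cohen} there is an ample family such that $\mathcal E$ is maximal and $\Pi^1_1$ in every extension of $L$ covered by it.
\end{lemma}

\begin{proof}
For finite $E\subseteq\mathcal E$ let $C_E$ be the Borel set of all $y$ such that $y\in E$, or $E\cup\{y\}$ is not contained in a family of the relevant kind. In the case of groups the latter means that $E\cup\{y\}$ does not generate a cofinitary group. Let $f$ be continuous. Since $\mathcal E$ is Cohen indestructible, some Cohen condition forces $f(\dot x)\in C_E$ for some fixed $E$, where $\dot x$ names the Cohen real. So $f^{-1}[C_E]$ is nonmeager, and it contains the range of a subcube by Corollary \ref{easy}(1). Hence the sets $C_E$ form an ample family.

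In an extension covered by it, $\mathcal E$ is maximal. By Shoenfield absoluteness, the $\Pi^1_1$ definition of $\mathcal E$ defines there a family of the same kind which contains $\mathcal E$. By maximality it defines $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Main Theorems \ref{main1} and \ref{main2}]
Take the ample families from Theorems \ref{ppoint}, \ref{mad} and \ref{ind}, the three from Lemma \ref{cohenample}, and the one giving the Sacks property. Let $\cC$ consist of all intersections of one member from each. Then $\cC$ is ample, and an extension covered by $\cC$ is covered by each of the given families. Apply Theorem \ref{forcing} to $\cC$ and $\kappa$.
\end{proof}

\section{Conclusion and Open Questions}

Main Theorem \ref{main1} extends the first main theorem of \cite{BFS} to every possible value of the continuum. We have not extended the second, which separates $\mfu$ from $\mfi$ when $\mfc=\aleph_2$.

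\begin{question}
Are $\mfa=\mfu<\mfi=\mfc$ and $\mfa=\mfi<\mfu=\mfc$ consistent with $\mfc>\aleph_2$, a $\Delta^1_3$ well-order, and coanalytic witnesses for the small cardinals?
\end{question}

Our model has a coanalytic MAD family of size $\mfc$, but we do not know the answer for independent families. Schilhan \cite{Sch22b} proved that in the iterated Sacks extension of $L$ every analytic hypergraph has a $\boldsymbol\Delta^1_2$ maximal independent set.

\begin{question}
Is a coanalytic maximal independent family of size $\mfc>\aleph_2$ consistent? More generally, can the conclusion of Schilhan's theorem hold with $\mfc>\aleph_2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BJ95} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BFS} J. Bergfalk, V. Fischer and C. B. Switzer, \emph{Projective well orders and coanalytic witnesses}, arXiv:2106.15359.

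\bibitem{BFK19} J. Brendle, V. Fischer and Y. Khomskii, \emph{Definable maximal independent families}, Proc. Amer. Math. Soc. 147 (2019); arXiv:1905.04756.

\bibitem{FF10} V. Fischer and S. D. Friedman, \emph{Cardinal characteristics and projective wellorders}, Ann. Pure Appl. Logic 161 (2010).

\bibitem{FFMM} V. Fischer, S. D. Friedman, D. A. Mej\'ia and D. C. Montoya, \emph{Coherent systems of finite support iterations}, J. Symb. Log. 83 (2018).

\bibitem{FFZ11} V. Fischer, S. D. Friedman and L. Zdomskyy, \emph{Projective wellorders and mad families with large continuum}, Ann. Pure Appl. Logic 162 (2011).

\bibitem{FM26} V. Fischer and J. Millhouse, \emph{Strong projective witnesses}, arXiv:2601.08718.

\bibitem{FSS} V. Fischer, L. Schembecker and D. Schrittesser, \emph{Tight cofinitary groups}, arXiv:2312.16618.

\bibitem{FST17} V. Fischer, D. Schrittesser and A. T\"ornquist, \emph{A co-analytic Cohen-indestructible maximal cofinitary group}, J. Symb. Log. 82 (2017).

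\bibitem{FS24} V. Fischer and C. B. Switzer, \emph{Tight eventually different families}, J. Symb. Log. 89 (2024).

\bibitem{GP76} F. Galvin and K. Prikry, \emph{Infinitary Jonsson algebras and partition relations}, Algebra Universalis 6 (1976).

\bibitem{HL66} J. D. Halpern and H. L\"auchli, \emph{A partition theorem}, Trans. Amer. Math. Soc. 124 (1966).

\bibitem{Har77} L. Harrington, \emph{Long projective wellorderings}, Ann. Math. Logic 12 (1977).

\bibitem{Hof26} S. Hoffelner, \emph{Martin's Axiom, large continuum and global $\Sigma^1_n$-uniformization}, arXiv:2605.21189.

\bibitem{Jen70} R. B. Jensen, \emph{Definable sets of minimal degree}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970.

\bibitem{JNW79} I. Juh\'asz, Zs. Nagy and W. Weiss, \emph{On countably compact, locally countable spaces}, Period. Math. Hungar. 10 (1979).

\bibitem{Kan99} V. Kanovei, \emph{On non-wellfounded iterations of the perfect set forcing}, J. Symb. Log. 64 (1999).

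\bibitem{KL17} V. Kanovei and V. Lyubetsky, \emph{A countable definable set containing no definable elements}, Math. Notes 102 (2017).

\bibitem{Lav84} R. Laver, \emph{Products of infinitely many perfect trees}, J. London Math. Soc. (2) 29 (1984).

\bibitem{Man75} R. Mansfield, \emph{The non-existence of $\Sigma^1_2$ well-orderings of the Cantor set}, Fund. Math. 86 (1975).

\bibitem{Mat77} A. R. D. Mathias, \emph{Happy families}, Ann. Math. Logic 12 (1977).

\bibitem{Mil89} A. W. Miller, \emph{Infinite combinatorics and definability}, Ann. Pure Appl. Logic 41 (1989).

\bibitem{Sch22a} J. Schilhan, \emph{Coanalytic ultrafilter bases}, Arch. Math. Logic 61 (2022).

\bibitem{Sch22b} J. Schilhan, \emph{Tree forcing and definable maximal independent sets in hypergraphs}, J. Symb. Log. 87 (2022).

\bibitem{Tod07} S. Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

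\bibitem{Tor13} A. T\"ornquist, \emph{$\Sigma^1_2$ and $\Pi^1_1$ mad families}, J. Symb. Log. 78 (2013).

\end{thebibliography}

\end{document}
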